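# Nucleon Polarizabilities: Unitarity Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generalized polarizabilities of the nucleon are restricted by inclusive cross sections. We first extend the Baldin sum rule to an inequality valid at every photon virtuality. It bounds the sum of the electric and magnetic generalized polarizabilities, jointly with one spin combination, by the photoabsorption cross section and the structure function $\mathcal F_2$. The inequality holds channel by channel and is optimal for this input. We then apply it to the function left free in dispersive analyses of virtual Compton scattering. The parametrization behind the proposed large-distance structure of the induced polarization would require $\mathcal F_2$ to be about three times its largest measured value in the relevant region. Finally, we derive a lower bound on the polarizability radius.

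## 1 Introduction

Polarizabilities measure how strongly the nucleon is deformed by an electromagnetic field. Real Compton scattering (RCS) gives the overall size of the deformation. Virtual Compton scattering (VCS) resolves it in space through the generalized polarizabilities (GPs), which depend on the photon virtuality $Q^2$ (see Refs. [1,2] for reviews). In RCS, the sum of the electric and magnetic polarizabilities is fixed by photoabsorption through the Baldin sum rule [3]. In VCS, the same sum is a fit parameter at each $Q^2$, both in the unsubtracted dispersion relations (DRs) of Ref. [4] and in the recent subtracted DRs of Ref. [5].

This freedom matters for a long-standing anomaly. The MAMI data at $Q^2=0.33$ GeV$^2$ [6] were described in Refs. [1,7] by a Gaussian term in the electric GP, which produces a pronounced structure in the induced polarization at $0.5$–$1$ fm. Later MAMI data at neighboring $Q^2$ did not support this term [8], whereas JLab reported a smaller enhancement [9]. Such a structure is hard to reconcile with analyticity in $Q^2$ [10]. To our knowledge, however, no quantitative limit on its size has been derived.

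Earlier links between GPs and inclusive data do not provide such a limit. The generalized Baldin integrals of Ref. [11] belong to forward scattering of two virtual photons and are not the GPs of VCS. The sum rules of Refs. [12,13] concern the slopes at $Q^2=0$, and those for the scalar GPs contain additional low-energy constants.

In this work we bound the GPs at all $Q^2$. The DRs we start from are those of Ref. [4], and the use of the light-front charge operator follows Ref. [7]. The Cauchy–Schwarz inequality has been applied before to two-photon exchange [14] and to generalized parton distributions [15]. The new observation is that, for two combinations of GPs, the whole dispersion integral is an overlap of two vectors whose norms are measured in unpolarized inclusive experiments.

Section 2 collects the definitions and assumptions. In Sec. 3 we relate the VCS amplitude to inclusive cross sections, and in Sec. 4 we derive the bound and show that it is optimal. The consequences for the extraction of GPs and for their spatial representation are given in Secs. 5 and 6. We conclude in Sec. 7.

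## 2 Polarizabilities in RCS and VCS

We work to lowest order in $\alpha_{em}$ and give scalar polarizabilities in units of $10^{-4}$ fm$^3$. For real photons the Baldin sum rule reads

$$
\alpha_{E1}+\beta_{M1}=\frac1{2\pi^2}\int_{\omega_0}^\infty \frac{d\omega}{\omega^2}\,\sigma_\gamma(\omega), \tag{1}
$$

where $\sigma_\gamma$ is the total photoabsorption cross section and $\omega_0$ is the pion threshold.

For $\gamma^*(q)+N(p)\to\gamma(q')+N(p')$ we define $P=(p+p')/2$, $K=(q+q')/2$, $\Delta=p'-p$, $t=\Delta^2$ and $\nu=P\cdot K/M$, with $M$ the nucleon mass. We also use

$$
\tau=\frac{Q^2}{4M^2},\qquad N_q=\sqrt{\frac{1+\tau}{1+2\tau}},\qquad c=\frac{1+\tau}{\sqrt{1+2\tau}} . \tag{2}
$$

The VCS tensor is

$$
T^{\mu\nu}=-4\pi\alpha_{em}\sum_{i=1}^{12}f_i(Q^2,\nu,t)\;\bar u'\rho_i^{\mu\nu}u , \tag{3}
$$

where the index $\mu$ belongs to the virtual photon. The gauge-invariant tensors $\rho_i$ [16] are listed in Appendix A of the second paper in Ref. [4]. The amplitudes $F_i$, equal to $f_i$ except that $F_i=f_i/\nu$ for $i=3,4,8,10$, are even in $\nu$. A bar denotes the non-Born part at $\nu=0$, $t=-Q^2$.

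With $G\equiv2F_6+F_9-F_{12}$, the standard relations between GPs and amplitudes (Eqs. (10)–(18) of Ref. [5]) give

$$
\Sigma(Q^2)\equiv\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)=-4M^2\alpha_{em}N_q\left[(1+\tau)\bar F_2+\tau\bar G\right]. \tag{4}
$$

For the unpolarized VCS structure functions [1,17] they give

$$
\begin{aligned}
P_{LL}&=4MG_E\,\alpha_{E1}/\alpha_{em},\\
P_{LT}&=-\sqrt{1+\tau}\,\left[2MG_E\,\beta_{M1}/\alpha_{em}+3MG_M P^{(L1,L1)1}\right],\\
P_{TT}&=-4M^2\tau N_qG_M\left[\bar X+4M(2\bar F_6+\bar F_9)\right].
\end{aligned} \tag{5}
$$

Here $G_E$ and $G_M$ are the Sachs form factors, $X=F_5+F_7+4F_{11}$, and

$$
6MP^{(L1,L1)1}=-4M^2\tau N_q\left[\bar X+4M\bar F_{12}\right].
$$

The amplitude $X$ cancels in the following combination of spin GPs:

$$
\Gamma(Q^2)\equiv\frac{\alpha_{em}}{2Q}\left[6MP^{(L1,L1)1}-\frac{P_{TT}}{G_M}\right]=4M^2\alpha_{em}N_q\sqrt\tau\;\bar G . \tag{6}
$$

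Together, $\Sigma$ and $\Gamma$ determine the observable

$$
\mathcal P\equiv P_{LL}-P_{TT}-\frac{2P_{LT}}{\sqrt{1+\tau}}=\frac{4M}{\alpha_{em}}\left[G_E\,\Sigma+\sqrt\tau\,G_M\,\Gamma\right]. \tag{7}
$$

Besides Lorentz covariance, current conservation, the discrete symmetries and unitarity, we make one assumption: at $t=-Q^2$, the amplitudes $F_2$ and $G$ are analytic in the cut $\nu$ plane, apart from the nucleon pole, and vanish for $|\nu|\to\infty$. This is the behavior found in the Regge analysis of Ref. [4], and for $F_2$ at $Q^2=0$ it is the assumption behind Eq. (1). The Born and nucleon-pole terms of these amplitudes coincide, and the $\pi^0$ pole does not contribute (Eqs. (24) and (34) of Ref. [5]). Therefore

$$
\bar F_2=\frac2\pi\int_{\omega_0}^\infty\frac{d\nu}{\nu}\,\mathrm{Im}\,F_2(Q^2,\nu,-Q^2), \tag{8}
$$

and likewise for $\bar G$. We make no assumption about $F_1$ and $F_5$, which require subtractions.

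## 3 VCS and inclusive cross sections

The integration path of Eq. (8) lies entirely in the physical region. To see this, we take the Breit frame of the nucleon, with $P=(M\sqrt{1+\tau},\vec 0\,)$ and $\Delta=Qw$, and introduce

$$
w=(0,1,0,0),\qquad n=\frac{(1,0,0,1)}{\sqrt{1+\tau}},\qquad q'=\omega n,\qquad q=Qw+\omega n . \tag{9}
$$

Then $n^2=n\cdot w=w\cdot P=0$ and $n\cdot p=n\cdot p'=M$. For every $\omega>0$ these are real momenta with

$$
q'^2=0,\qquad q^2=t=-Q^2,\qquad \nu=\omega,\qquad W^2\equiv(p+q)^2=M^2+2M\omega .
$$

We choose $w$ as the polarization vector of both photons and define a $2\times2$ matrix in nucleon spin,

$$
f(\omega)=\frac{w_\mu w_\nu T^{\mu\nu}}{8\pi M}=-\frac{\omega}{Q}\,\frac{n_\mu w_\nu T^{\mu\nu}}{8\pi M}. \tag{10}
$$

The second form follows from $q_\mu T^{\mu\nu}=0$. It shows that the virtual photon couples to the light-front charge density $n\cdot J$.

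In the contraction with $n_\mu w_\nu$, all terms of the $\rho_i$ containing $g^{\mu\nu}$, $q^\mu$, $q'^\mu$, $P^\nu$ or $q\cdot q'$ vanish. The terms with $\epsilon^{\mu\nu\alpha\beta}K_\alpha$ vanish as well, because $K$ is a linear combination of $n$ and $w$. Table 1 lists the remaining terms. Their values follow from $w\cdot q=-Q$ and from the Dirac and Gordon equations,

$$
\bar u'\slashed w u=0,\qquad \bar u'\,i\sigma^{\mu\alpha}n_\mu\Delta_\alpha\,u=2M\,\bar u'(\slashed n-1)u . \tag{11}
$$

In particular, for $Y_\pm^\mu=P^\mu-M\gamma^\mu\pm i\sigma^{\mu\alpha}K_\alpha$ one has $n\cdot Y_+=0$ and $n\cdot Y_-=2M(1-\slashed n)$ between the spinors.

**Table 1.** Contraction of the basis tensors with $n_\mu w_\nu$, taken between nucleon spinors.

| $i$ | remaining terms of $\rho_i^{\mu\nu}$ | contraction in units of $-4M^2Q\omega$ |
|---|---|---|
| 1, 3 | none | $0$ |
| 2 | $4M\nu P^\mu q^\nu$ | $1$ |
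| 4, 5 | $\propto P^\mu\gamma^\nu$ | $0$ |
| 6 | $4M\nu\,Y_-^\mu q^\nu$ | $2(1-\slashed n)$ |
| 7, 11 | $\propto(P^\mu\slashed K-M\nu\gamma^\mu)q^\nu$ | $0$ |
| 8, 10 | $\propto Y_+^\mu q^\nu$ | $0$ |
| 9 | $2M\nu\,Y_-^\mu q^\nu$ | $1-\slashed n$ |
| 12 | $Q^2(-2MP^\mu\gamma^\nu+iP^\mu\sigma^{\nu\alpha}K_\alpha-iM\nu\,\sigma^{\mu\nu})$ | $-(1-\slashed n)$ |

Adding the entries gives

$$
f=-2M\alpha_{em}\,\omega^2\,\bar u'\left[F_2+G(1-\slashed n)\right]u .
$$

With canonical spin states in the Breit frame,

$$
\bar u'u=2M\sqrt{1+\tau},\qquad \bar u'\slashed nu=\frac{2M\,(1+i\sqrt\tau\,\sigma_y)}{\sqrt{1+\tau}}, \tag{12}
$$

so that, for all $\omega$,

$$
\frac{c\,f(\omega)}{\omega^2}=-4M^2\alpha_{em}N_q\left[(1+\tau)F_2+\tau G-i\sigma_y\sqrt\tau\,G\right]. \tag{13}
$$

These are exactly the combinations in Eqs. (4) and (6). Denoting the absorptive part of $f$ by $A(\omega)$, Eq. (8) becomes

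$$
\Sigma+i\sigma_y\Gamma=\frac{2c}{\pi}\int_{\omega_0}^\infty\frac{d\omega}{\omega^3}\,A(\omega). \tag{14}
$$

Unitarity expresses $A$ through physical transition amplitudes. Let $V_{Hs}=\langle H|w\cdot J|p,s\rangle$ and $V'_{Hs}=\langle H|w\cdot J|p',s\rangle$, where $H$ is a hadronic state and $J$ is the current in units of the proton charge. Then

$$
A_{s's}=\frac{\alpha_{em}}{4M}\sum_H(2\pi)^4\delta^4(p+q-p_H)\,V'^{\,*}_{Hs'}V_{Hs}\equiv(V'^\dagger V)_{s's}. \tag{15}
$$

The norm $\|V\|^2\equiv\frac12\mathrm{tr}\,V^\dagger V$ equals $\pi\alpha_{em}w_\mu w_\nu W^{\mu\nu}(p,q)$, where

$$
W^{\mu\nu}=W_1\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)+\frac{W_2}{M^2}\Big(p^\mu-\frac{p\cdot q}{q^2}q^\mu\Big)\Big(p^\nu-\frac{p\cdot q}{q^2}q^\nu\Big) \tag{16}
$$

is the unpolarized inclusive tensor. The same holds for $V'$ with $(p',q')$ in place of $(p,q)$.

For the real photon, $w$ is a unit vector orthogonal to $q'$. The contraction is then $W_1=\omega\sigma_\gamma/(4\pi^2\alpha_{em})$.

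For the virtual photon, current conservation lets us replace $w$ by $-(\omega/Q)n$. Since $n^2=n\cdot q=0$ and $n\cdot p=M$, the term $W_1$ drops out and the contraction is $\omega^2W_2/Q^2$.

We now introduce the Bjorken variable $x=Q^2/(Q^2+2M\omega)$ and the inclusive structure function $\mathcal F_2=(p\cdot q/M)\,W_2$. The two norms become

$$
\|V'\|^2=\frac{\omega\,\sigma_\gamma}{4\pi},\qquad \|V\|^2=\frac{\omega\,\sigma_2}{4\pi},\qquad \sigma_2(\omega,Q^2)\equiv\frac{4\pi^2\alpha_{em}}{Q^2}\,(1-x)\,\mathcal F_2(x,Q^2). \tag{17}
$$

At $Q^2=0$ one has $\sigma_2=\sigma_\gamma$.

## 4 Bounds on the GPs

Let $C$ be any class of states $H$, defined by particle content and by a range of $W$. Restricting the sum in Eq. (15) to $C$ defines $A^C$, $\sigma_\gamma^C$ and $\sigma_2^C$. Equation (14) then defines the contributions $\Sigma_C$ and $\Gamma_C$. For a single class we take the real parts of the coefficients of $1$ and $i\sigma_y$, since their imaginary parts cancel in the sum over classes.

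For any angle $\phi$ the matrix $e^{-i\phi\sigma_y}$ is unitary and does not change the norm of $V$. The Cauchy–Schwarz inequality and Eq. (17) therefore give

$$
\mathrm{Re}\,\tfrac12\mathrm{tr}\left[A^Ce^{-i\phi\sigma_y}\right]\le\|V'\|_C\,\|V\|_C=\frac{\omega}{4\pi}\sqrt{\sigma_\gamma^C\,\sigma_2^C}. \tag{18}
$$

Integrated as in Eq. (14), the left-hand side becomes $\Sigma_C\cos\phi+\Gamma_C\sin\phi$. Maximizing over $\phi$, we obtain our main result:

$$
\boxed{\;\sqrt{\Sigma_C^2(Q^2)+\Gamma_C^2(Q^2)}\;\le\;U_C(Q^2)\equiv\frac{c}{2\pi^2}\int_{\omega_0}^\infty\frac{d\omega}{\omega^2}\sqrt{\sigma_\gamma^C(\omega)\,\sigma_2^C(\omega,Q^2)}\;} \tag{19}
$$

If $C$ contains all states, we drop the index. Equation (19) then bounds $\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)$ by inclusive data alone. At $Q^2=0$ it is an equality and reduces to Eq. (1). The integral converges provided the cross sections grow no faster than $\omega^{1-\delta}$ for some $\delta>0$.

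A second use of the Cauchy–Schwarz inequality, now in $\omega$, gives a weaker form in terms of moments:

$$
U_C\le c\sqrt{B_C(0)\,B_C(Q^2)}, \tag{20}
$$

$$
B_C(Q^2)\equiv\frac1{2\pi^2}\int\frac{d\omega}{\omega^2}\,\sigma_2^C=\frac{4\alpha_{em}M}{Q^4}\int\frac{dx}{1-x}\,\mathcal F_2^C(x,Q^2). \tag{21}
$$

Here $B_C(0)$ is the share of $C$ in the Baldin sum rule. Combining Eqs. (7) and (19), we also obtain a bound directly on the VCS structure functions,

$$
|\mathcal P_C|\le\frac{4M}{\alpha_{em}}\sqrt{G_E^2+\tau G_M^2}\;\,U_C . \tag{22}
$$

We next show that Eq. (19) cannot be improved without further input. Consider a state of spin $1/2$ and mass $W$ with the conserved transition current

$$
\langle H|J^\mu|p\rangle=\bar u_H\left[h_1(Q^2)\,(q^2\gamma^\mu-\slashed q\,q^\mu)+h_2(Q^2)\,i\sigma^{\mu\nu}q_\nu\right]u , \tag{23}
$$

where $h_1$ and $h_2$ are real. In the kinematics of Eq. (9),

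$$
V=\omega\,\bar u_H\slashed n\,(Qh_1+h_2\slashed w)\,u,\qquad V'=\omega\,h_2(0)\,\bar u_H\slashed n\slashed w\,u' .
$$

Using $\slashed n(\slashed p_H+W)\slashed n=2M\slashed n$ and Eq. (11), we find that $V'^\dagger V'$ is a multiple of the unit matrix and that

$$
V'^\dagger V\propto h_2(0)\;\bar u'\left[2Mh_1(\slashed n-1)+h_2\,\slashed n\right]u . \tag{24}
$$

By Eq. (12), at any $Q^2>0$ the two form factors can be chosen so that $A=a+i\sigma_yb$ with arbitrary real $a$ and $b$.

Since $H$ has only two spin states, $V'$ is a multiple of a unitary matrix. Hence $V=V'A/\|V'\|^2$, which implies $\|V\|\,\|V'\|=\sqrt{a^2+b^2}$. Equation (18) is thus saturated for any prescribed $\phi$.

Now take a continuum of such states with a common $\phi$, and normalize $h_{1,2}$ at each $W$ to reproduce the given $\sigma_\gamma$ and $\sigma_2$. This realizes any point on the circle $\Sigma^2+\Gamma^2=U^2$, and incoherent mixtures fill its interior. The disc in Eq. (19) is therefore exactly the region allowed by covariance, current conservation, positivity and the two inclusive inputs.

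Saturation also occurs for the dominant physical excitation, the magnetic dipole transition to the $\Delta(1232)$. Its current is proportional to $\bar u_{H\alpha}\epsilon^{\alpha\mu\rho\sigma}p_\rho q_\sigma u$ [18]. In our kinematics both photons select the $y$ component of the vector-spinor, whose spin sum is $\frac23(\slashed p_H+W)$. Up to the couplings,

$$
A=\bar u'(M+W+\omega\slashed n)u,\qquad \|V'\|^2=(M+W)^2,\qquad \|V\|^2=(M+W)^2+Q^2 .
$$

With Eq. (12) and $2M\omega=W^2-M^2$,

$$
a^2+b^2=4M^2\left[(M+W+\omega)^2+\tau(M+W)^2\right]=\|V\|^2\,\|V'\|^2 . \tag{25}
$$

This transition therefore saturates Eq. (18) at every $Q^2$, whatever its form factor.

## 5 Extraction of GPs

Dispersive analyses calculate the $\pi N$ contribution to Eq. (8) up to a cutoff, and fit the rest as an "asymptotic" term [1,4]. Let $R$ be the class of all states omitted from the $\pi N$ integral. Since Eq. (13) holds at every energy, the fitted term in $\alpha_{E1}+\beta_{M1}$ is precisely $\Sigma_R$. It is thus confined to a window:

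$$
\left|\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)-\Sigma_{\pi N}(Q^2)\right|\le U_R(Q^2). \tag{26}
$$

The same window applies to the subtraction constant $\alpha_{E1}+\beta_{M1}$ of Ref. [5].

A conservative evaluation can be done in closed form. The states in $R$ have $W\ge M+2m_{\pi^0}$, that is,

$$
x\le x_2=\frac{Q^2}{Q^2+s_2},\qquad s_2=4m_{\pi^0}(M+m_{\pi^0})=0.579\ \mathrm{GeV}^2 .
$$

Moreover, $\mathcal F_2^R\le\mathcal F_2$ by positivity. Let $\langle\mathcal F_2\rangle$ be the mean of the full structure function over $0<x<x_2$ with weight $1/(1-x)$. Equations (20) and (21) give

$$
|\Sigma_R|\le c\sqrt{B_R(0)\,k(Q^2)\,\langle\mathcal F_2\rangle},\qquad k(Q^2)=\frac{4\alpha_{em}M}{Q^4}\ln\Big(1+\frac{Q^2}{s_2}\Big). \tag{27}
$$

We compare this limit with the two proton parametrizations of Ref. [1]. Converted with $\alpha_{E1}=-\alpha_{em}\sqrt{3/2}\,P^{(L1,L1)0}$ and $\beta_{M1}=-\alpha_{em}\sqrt{3/8}\,P^{(M1,M1)0}$, and with $Q^2$ in GeV$^2$, they read

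$$
\Sigma_R=\frac{9.87}{(1+Q^2/0.49)^2}-\frac{7.49}{(1+Q^2/0.25)^2}+103\,\eta\,Q^4e^{1-Q^2/0.15}. \tag{28}
$$

The smooth form GP I has $\eta=0$. The form GP II, which describes the MAMI data, has $\eta=1$. Both have $\Sigma_R(0)=B_R(0)=2.38$.

For $0.2\le Q^2\le0.45$ GeV$^2$ and $x>10^{-3}$, the measured $\mathcal F_2$ of the proton stays below $0.5$, including the resonance peaks [19]. Smaller values of $x$ carry less than $0.4\%$ of the weight. We therefore use $\langle\mathcal F_2\rangle\le0.5$ as a generous envelope. The results are shown in Table 2.

**Table 2.** The limit of Eq. (27) for $\langle\mathcal F_2\rangle=0.5$, compared with Eq. (28). The last two columns give the smallest $\langle\mathcal F_2\rangle$ compatible with each parametrization.

| $Q^2$ [GeV$^2$] | $k$ | limit on $\Sigma_R$ | $\Sigma_R$, GP I | $\Sigma_R$, GP II | required by GP I | required by GP II |
|---|---|---|---|---|---|---|
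| 0.20 | 15.6 | 4.31 | 2.66 | 5.62 | 0.19 | 0.85 |
| 0.33 | 8.71 | 3.23 | 2.13 | 5.51 | 0.22 | 1.46 |
| 0.45 | 5.97 | 2.68 | 1.73 | 4.55 | 0.21 | 1.44 |

GP II violates the bound at all three values of $Q^2$, while GP I passes this test. With the other parameters unchanged, the bound requires $\eta<0.33$.

The violation is much larger than the uncertainty of the input. To accommodate GP II at $Q^2=0.33$ GeV$^2$, one would need $B_R(0)\ge6.9$, which is half of the entire Baldin sum. Alternatively, the $\pi N$ dispersion integral would have to be too small by $2.3$ units, about as much as all other channels contribute at $Q^2=0$.

Nor can the excess be moved into the spin GP $\Gamma$. At the same $Q^2$, and with $G_M/G_E\simeq2.8$, Eq. (22) gives

$$
\frac{\alpha_{em}\,|\mathcal P_R|}{4MG_E}\le4.3 ,
$$

whereas GP II has the value $5.5$.

An experiment with virtual-photon polarization $\varepsilon$ determines $P_{LL}-P_{TT}/\varepsilon$ and $P_{LT}$, and hence the combination $\mathcal P-(1/\varepsilon-1)P_{TT}$. Our argument does not bound $P_{TT}$ by itself. An unexpectedly large $P_{TT}$ could therefore affect the MAMI data, taken at $\varepsilon\simeq0.65$. As $\varepsilon\to1$ this freedom disappears, and Eq. (22) constrains the measured quantities directly.

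Table 2 excludes the parametrization GP II. It is not a statistical test of the data, and it does not decide whether the smaller enhancement of Ref. [9] is allowed. That requires a numerical evaluation of $U_R$ from the $\pi N$-subtracted cross sections, which we have not carried out. The result can only be more restrictive than Eq. (27), which counts all single-pion production above the two-pion threshold as part of $\mathcal F_2^R$.

## 6 Spatial representation of the bounds

The distribution of $\alpha_{E1}+\beta_{M1}$ in the transverse plane is

$$
S(b)=\int_0^\infty\frac{dQ}{2\pi}\,Q\,J_0(bQ)\,\Sigma(Q^2). \tag{29}
$$

Equation (26) limits how much the states beyond $\pi N$ can change it at any distance. Whenever the integral on the right converges,

$$
|S(b)-S_{\pi N}(b)|\le\int_0^\infty\frac{dQ}{2\pi}\,Q\,|J_0(bQ)|\,U_R(Q^2). \tag{30}
$$

The bound also forces the distribution to have a minimum extension. We have

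$$
\Sigma(0)-\Sigma(Q^2)=\int d^2b\,\left[1-J_0(bQ)\right]S(b),
$$

and $0\le1-J_0(z)\le z^2/4$. For every $Q^2$ it follows that

$$
\int d^2b\;b^2\,|S(b)|\ge\frac4{Q^2}\left[\Sigma(0)-U(Q^2)\right]. \tag{31}
$$

For the conventional radius, $\langle r^2\rangle_\Sigma=-6\Sigma'(0)/\Sigma(0)$, we use the fact that $\Sigma\le c\sqrt{B(0)B(Q^2)}$ is an equality at $Q^2=0$. Since $c=1+\mathcal O(\tau^2)$, the slopes obey $\Sigma'(0)\le B'(0)/2$, provided they exist.

The slope $B'(0)$ is related to the inelastic moment $M_2^{(1)}=(4\alpha_{em}M/Q^4)\int dx\,\mathcal F_2$ of Ref. [13]. Writing $1/(1-x)=1+x/(1-x)$ in Eq. (21) gives

$$
B'(0)=M_2^{(1)\prime}(0)+\frac{I_3}{2M},\qquad I_m\equiv\frac1{2\pi^2}\int\frac{d\omega}{\omega^m}\,\sigma_\gamma .
$$

Therefore

$$
\langle r^2\rangle_\Sigma\ge-\frac{3}{I_2}\left[M_2^{(1)\prime}(0)+\frac{I_3}{2M}\right]. \tag{32}
$$

Unlike the sum rule for $M_2^{(1)\prime}(0)$ in Ref. [13], this relation contains no unknown low-energy constant.

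For the proton, $I_2=14.0\times10^{-4}$ fm$^3$ and $I_4=6.04\times10^{-4}$ fm$^5$ [20]. Using $I_3\le\sqrt{I_2I_4}$, we find $I_3/2M\le0.97\times10^{-4}$ fm$^5$.

The slope $M_2^{(1)\prime}(0)$ is less well known. It is about $-3.7\times10^{-4}$ fm$^5$ in baryon chiral perturbation theory and about $-6.6\times10^{-4}$ fm$^5$ in a fit to inclusive data [13]. Taken as illustrative inputs, these values give $\langle r^2\rangle_\Sigma\gtrsim0.6$ fm$^2$ and $\langle r^2\rangle_\Sigma\gtrsim1.2$ fm$^2$, respectively.

For comparison, Ref. [9] found $1.36\pm0.29$ fm$^2$ for the electric and $0.63\pm0.31$ fm$^2$ for the magnetic polarizability. Their weighted mean is about $1.2$ fm$^2$. If the empirical slope is confirmed, a polarizability radius well above the charge radius follows from inclusive data alone.

## 7 Conclusions

We have extended the Baldin sum rule to VCS in the form of an inequality, Eq. (19). It confines $\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)$ and one combination of spin GPs to a disc whose radius is fixed by unpolarized inclusive cross sections. The derivation needs only general symmetries, unitarity and the unsubtracted DRs for $F_2$ and $G$. The bound holds for each class of intermediate states, is optimal for the given input, and is saturated by the magnetic excitation of the $\Delta(1232)$.

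One of the two functions fitted in current dispersive analyses is thereby restricted to a calculable window. Even a crude envelope for $\mathcal F_2$ excludes the parametrization from which a pronounced polarization structure at $0.5$–$1$ fm was inferred. The same inequality gives a lower limit on the polarizability radius. It leaves $\alpha_{E1}-\beta_{M1}$ and $P_{TT}$ unconstrained, so measurements near $\varepsilon=1$, compared with Eq. (22), offer the cleanest test of the remaining anomaly.
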